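\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Deformed algebras, square integrability and flat rank]{Deformed convolution algebras and Fourier algebras: square integrability and flat rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fourier algebra, convolution algebra, operator algebra, Coxeter group, hyperbolic group}

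\begin{abstract}
We determine, for every locally compact group and every deformation, when the deformed convolution algebras and Fourier algebras of Lee and Youn are completely representable as operator algebras. No centrality assumption is needed. We then show that representability in the category of Banach algebras obeys different laws. Every non-abelian compact connected Lie group has a representable deformed convolution algebra whose deformation measure is not square integrable. For hyperbolic groups, Coxeter groups and right-angled Artin groups, we characterize the decreasing radial deformations of the Fourier algebra which are representable. The answer depends only on the maximal rank of a free abelian subgroup, and it rests on a sharp fourth moment inequality for the regular representation.
\end{abstract}

\maketitle

\section{Introduction}

The convolution algebra $L^1(G)$ and the Fourier algebra $A(G)$ of a locally compact group $G$ can be brought close to algebras of Hilbert space operators by suitable modifications, and the amount of modification required carries information on $G$. A Banach algebra is {\it representable as an operator algebra}, or {\it representable} for short, if it is boundedly isomorphic to a closed subalgebra of some $B(H)$. If it has an operator space structure and the isomorphism can be chosen to be a complete isomorphism, it is {\it completely representable}. For weighted algebras these properties were studied in \cite{LSS, GLSS}.

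Lee and Youn \cite{LY} introduced deformed algebras $L^1_\mu(G)$ and $A_w(G)$. They can be viewed as the spaces $L^1(G)$ and $A(G)$ with the products $f*\mu*g$ and $uwv$, where $\mu$ is a measure and $w$ is a function on $G$. For compact $G$, they proved that $L^1_\mu(G)$ is completely representable if $\mu\in L^2(G)$, and that for {\it central} $\mu$ this condition is necessary even for representability \cite[Theorem 4.4]{LY}. For discrete $G$, they proved that $A_w(G)$ is completely representable exactly when $w\in\ell^2(G)$ \cite[Theorem 5.4]{LY}. From these criteria they recovered the dimension of a compact connected Lie group, and the growth rate of $\z^n$, of Coxeter groups and of hyperbolic groups. Subsequent work treated the undeformed algebras: complete representability forces finiteness for Fourier algebras of locally compact groups (\cite{LSS2}; see the account in \cite{Youn}) and for convolution algebras of compact quantum groups \cite{Youn}.

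These results do not cover non-central measures, deformations on general locally compact groups, or representability of $A_w(G)$ as a Banach algebra. Our first theorem removes all the restrictions from the criteria for complete representability.

\begin{thma}
Let $G$ be a locally compact group, $\mu\in M(G)$ a non-zero measure and $w$ a non-zero continuous function on $G$.
\begin{enumerate}
\item $L^1_\mu(G)$ is completely representable if and only if $G$ is compact and $\mu\in L^2(G)$.
\item $A_w(G)$ is completely representable if and only if $G$ is discrete and $w\in\ell^2(G)$.
\end{enumerate}
Compactness in (1) and discreteness in (2) already follow from representability.
\end{thma}

The main point is the necessity of $\mu\in L^2(G)$. Where \cite{LY} uses Helgason's theorem on random Fourier series, we use large matrices of random two-sided translates of $\mu$. The use of matrices is unavoidable, because the Banach algebra part of \cite[Theorem 4.4]{LY} is false without centrality.

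\begin{thmb}
A compact connected Lie group $G$ has a deformation measure $\mu\notin L^2(G)$ such that $L^1_\mu(G)$ is representable if and only if $G$ is not abelian.
\end{thmb}

On the dual side the two notions detect different invariants of the group. Write $|\cdot|$ for the word length with respect to a finite generating set, and $r(G)$ for the maximal rank of a free abelian subgroup of $G$, the (algebraic) {\it flat rank}. The next theorem covers all the infinite groups in \cite[Theorem B]{LY}.

\begin{thmc}
Let $G$ be an infinite finitely generated group which is a hyperbolic group, a Coxeter group or a right-angled Artin group (for example $\z^n$). Let $w(g)=\omega(|g|)$, where $\omega$ is positive and non-increasing. Then $A_w(G)$ is representable if and only if
$$\sum_{n\ge1} n^{r(G)-1}\omega(n)^2<\infty.$$
In particular, for $W_\alpha(g)=(1+|g|)^{-\alpha}$ with $\alpha>0$, the algebra $A_{W_\alpha}(G)$ is representable if and only if $\alpha>\frac{r(G)}{2}$.
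\end{thmc}

Thus on a non-abelian free group $A_{W_\alpha}$ is never completely representable, but it is representable exactly for $\alpha>\frac12$, just as on $\z$. Theorem C is a consequence of the following inequality.

\begin{thmd}
For $G$ as in Theorem C there is $C>0$ such that
$$\sum_{|g|\le n}|u(g)|^4\le C(1+n)^{r(G)}\|u\|^4_{A(G)},\qquad u\in A(G),\ n\ge0.$$
The exponent $r(G)$ cannot be lowered.
\end{thmd}

A polynomial bound for squares in place of fourth powers is the property of rapid decay. It is not strong enough for Theorem C: for non-elementary hyperbolic groups the best exponent for squares is $3$ \cite{Nica}, while $r(G)=1$. Medians and the size of intervals are familiar tools in the study of rapid decay \cite{CR, Sapir}. We combine them with a Ramsey argument for independent samples. For Coxeter groups we also rely on \cite{NR, Cap} and on the grid lemma of Caprace and Przytycki \cite{CM}.

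Section 2 fixes the notation and lists the background results. Section 3 deals with convolution algebras and contains the proofs of Theorem A(1) and Theorem B. Section 4 deals with Fourier algebras. There we prove Theorem A(2), extend \cite[Theorem B]{LY} to all infinite finitely generated groups and to the critical exponent, and prove Theorems C and D.

\section{Preliminaries}

\subsection{Operator algebras}

For an algebra $\A$ with an operator space structure, let $\kappa(\A)\in[0,\infty]$ be the cb-norm of the multiplication on the Haagerup tensor product $\A\otimes_h\A$. This is the best constant in $\|XY\|\le\kappa(\A)\|X\|\|Y\|$ for rectangular matrices $X,Y$ over $\A$. By Blecher's theorem \cite{B}, $\A$ is completely representable if and only if $\kappa(\A)<\infty$.

For representability we use one necessary and one sufficient condition. The first is standard.

\begin{lem}\label{lem-nec}
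Let $\A$ be representable.
\begin{enumerate}
\item There is $C>0$ such that $\|\sum_{i,j=1}^nU_{ij}x_iy_j\|\le Cn$ for all $n$, all unitaries $U\in M_n$ and all $x_i,y_j$ in the unit ball of $\A$.
\item For $\phi\in\A^*$ and bounded sequences $(x_i),(y_j)$, the two iterated limits of $\phi(x_iy_j)$ agree whenever both exist.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $\A\subseteq B(H)$. The sum in (1) is the product of a row, a unitary and a column. For (2), extend $\phi$ to $B(H)$ and write it as $\la\rho(\cdot)\xi,\eta\ra$ for a $*$-representation $\rho$. Then pass to weakly convergent subsequences of $\rho(y_j)\xi$ and $\rho(x_i)^*\eta$.
\end{proof}

Let $\pi_2$ denote the $2$-summing norm. For $\phi\in\A^*$ define $T_\phi:\A\to\A^*$ by $\la T_\phi x,y\ra=\phi(xy)$.

\begin{thm}[Tonge \cite{To}; see also {\cite[Chapter 18]{DJT}}]\label{thm-Tonge}
If $\sup_{\|\phi\|\le1}\pi_2(T_\phi)<\infty$, then $\A$ is representable.
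\end{thm}

We need two estimates from \cite{DJT}. An operator $T$ of rank at most $k$ satisfies $\pi_2(T)\le\sqrt k\,\|T\|$. An operator $T$ from an $L^1$-space to a Hilbert space satisfies $\pi_2(T)\le K_0\|T\|$, where $K_0$ is Grothendieck's constant. We also use H\"older's inequality for a tracial state in the form
\begin{equation}\label{eq-Holder}
\|Z\|_1\ge\|Z\|_2^3/\|Z\|_4^2,\qquad Z\ne0.
\end{equation}

\subsection{The deformed algebras}

For $\mu\in M(G)$ we denote by $L^1_\mu(G)$ the operator space $L^1(G)$ with the product $f*\mu*g$. A continuous function $w$ is {\it admissible} if $uwv\in A(G)$ for all $u,v\in A(G)$. This product is then bounded by the closed graph theorem, and $A_w(G)$ denotes the operator space $A(G)$ with this product. The assertion that $A_w(G)$ is (completely) representable is understood to include the admissibility of $w$.

In \cite{LY}, a {\it deformation measure} or {\it deformation function} is a norm one element of $M(G)$ or $M_{cb}A(G)$ whose multiplier is injective with dense range. For these, our algebras are completely isometrically isomorphic to those of \cite{LY}; see Section 3 there. Haar measures of compact groups are normalized to have mass one. For discrete $G$, we write $\lambda_g$ for the left translations and $\tau$ for the canonical trace on $VN(G)=A(G)^*$.

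\subsection{Cube complexes}\label{subsec-cube}

We recall some standard facts; see \cite{Sag, BCGNW}. Let $X$ be the vertex set of a CAT(0) cube complex of dimension at most $D$, with the edge path metric $d$. Each wall divides $X$ into two half-spaces $h$ and $h^c$, and each edge crosses exactly one wall. Half-spaces $h,k$ {\it cross} if $h\cap k$, $h\cap k^c$, $h^c\cap k$ and $h^c\cap k^c$ are all non-empty. At most $D$ half-spaces can cross pairwise. The {\it interval} $[x,y]$ is the intersection of the half-spaces containing $x$ and $y$. The {\it median} $m(x,y,z)$ is the vertex lying in every half-space which contains two of $x,y,z$.

Let $\Hs(x,y)$ be the set of the $d(x,y)$ half-spaces containing $y$ but not $x$, ordered by reverse inclusion. Incomparable members cross. Hence antichains have at most $D$ elements, and by Dilworth's theorem $\Hs(x,y)$ can be partitioned into $D$ chains. The map $v\mapsto\Hs(x,v)$ is a bijection from $[x,y]$ onto the set of down-sets of $\Hs(x,y)$.

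\section{Representability of the deformed convolution algebras}

\subsection{The general case}

We first dispose of non-compact groups. The use of separated translates goes back to Young's work on Arens irregularity \cite{Young}. In this subsection $U\in M_n$ is a unitary with $|U_{ij}|=n^{-1/2}$ for all $i,j$, such as the Fourier matrix.

\begin{prop}\label{prop-compact}
If $\mu\ne0$ and $L^1_\mu(G)$ is representable, then $G$ is compact.
\end{prop}
\begin{proof}
Choose $f,g$ in the unit ball of $L^1(G)$ with $h=f*\mu*g\ne0$, and a compact set $K$ with $\|h1_{K^c}\|_1\le\frac14\|h\|_1$. Suppose that $G$ is not compact. Given $n$, choose $s_1,\dots,s_n$ so that the sets $s_iK$ are disjoint, and then $t_1,\dots,t_n$ so that the sets $(\bigcup_is_iK)t_j$ are disjoint. The $n^2$ sets $s_iKt_j$ are disjoint, so
$$\Big\|\sum_{i,j}U_{ij}\,(\delta_{s_i}*f)*\mu*(g*\delta_{t_j})\Big\|_1\ge n^{3/2}\big(\|h1_K\|_1-\|h1_{K^c}\|_1\big)\ge\tfrac12n^{3/2}\|h\|_1.$$
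For large $n$ this contradicts Lemma \ref{lem-nec}(1).
\end{proof}

The next theorem completes the proof of Theorem A(1). We put $\|\mu\|_2=\infty$ if $\mu\notin L^2(G)$.

\begin{thm}\label{thm-L1}
For every compact group $G$ and every $\mu\in M(G)$,
$$\tfrac1{\sqrt2}\|\mu\|_2\le\kappa(L^1_\mu(G))\le\|\mu\|_2.$$
\end{thm}
\begin{proof}
The upper bound is the first part of the proof of \cite[Theorem 4.4]{LY}, which uses only that $\mu\in L^2(G)$. For the lower bound suppose that $\kappa=\kappa(L^1_\mu(G))$ is finite. Take $f\in C(G)$ with $\|f\|_1\le1$ and put $h=f*\mu*f\in C(G)$. For $s_1,\dots,s_n,t_1,\dots,t_n\in G$, the matrices $\operatorname{diag}(\delta_{s_i}*f)\,U$ and $\operatorname{diag}(f*\delta_{t_j})$ lie in the unit ball of $M_n(L^1(G))$. Their deformed product $Z$ has norm at most $\kappa$, and
$$Z_{ij}(x)=U_{ij}h_{ij},\qquad\text{where } h_{ij}=h(s_i^{-1}xt_j^{-1}).$$
If $\phi$ is in the unit ball of $M_n(L^\infty(G))$, then $\sum\la\phi_{kl},Z_{ij}\ra\,e_{ij}\otimes e_{kl}$ has norm at most $\kappa$. Testing it on the unit vector $n^{-1/2}\sum_ie_i\otimes e_i$ gives $\frac1n|\sum_{i,j}\la\phi_{ij},Z_{ij}\ra|\le\kappa$. Taking the supremum over $\phi$, we get
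\begin{equation}\label{eq-trace}
\int_G\tr|Z(x)|\,dx\le\kappa,
\end{equation}
where $\tr$ is the normalized trace on $M_n$.

Now let $x$ and all the $s_i,t_j$ be independent and Haar distributed. Then $\E\tr|Z|^2=\|h\|_2^2$ and
$$\E\tr|Z|^4=\sum_{i,j,k,l}c_{ijkl}\,\E\big(h_{ij}\overline{h_{kj}}h_{kl}\overline{h_{il}}\big),\qquad c_{ijkl}=\tfrac1nU_{ij}\overline{U_{kj}}U_{kl}\overline{U_{il}}.$$
If $i=k$ or $j=l$, then $c_{ijkl}=n^{-3}$. There are $2n^2(n-1)$ terms in which exactly one of these equalities holds, and in each of them the expectation is $\|h\|_2^4$. There are $n^2$ terms in which both hold, with expectation $\|h\|_4^4$. In all the other terms the expectation is the same number
$$\E\,\big|\E_{t_j}(h_{ij}\overline{h_{kj}})\big|^2\ge0,$$
where $\E_{t_j}$ is integration in $t_j$ alone. Since $\sum c_{ijkl}=\tr|U|^4=1$, the coefficients of these other terms add up to $1-(2-\frac1n)\le0$. Hence
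$$\E\tr|Z|^4\le2\|h\|_2^4+\tfrac1n\|h\|_4^4.$$
We apply \eqref{eq-Holder} to the tracial state $\E\tr$, use \eqref{eq-trace} and let $n\to\infty$. This yields $\|h\|_2\le\sqrt2\,\kappa$.

Finally, let $f$ run through an approximate identity. Then $h\to\mu$ weak$^*$, so $|\int\phi\,d\mu|\le\sqrt2\,\kappa\|\phi\|_2$ for all $\phi\in C(G)$. Thus $\|\mu\|_2\le\sqrt2\,\kappa$.
\end{proof}

\subsection{The case of compact connected Lie groups and non-central measures}

Let $G$ be compact. For $\mu\in M(G)$, let $p(\mu)=\sup_{\|\phi\|_\infty\le1}\pi_2(T_\phi)$ be the quantity in Theorem \ref{thm-Tonge} for the algebra $L^1_\mu(G)$. Since $T_\phi$ depends linearly and continuously on $\mu$, we have $p(\sum\mu_j)\le\sum p(\mu_j)$ for series converging in $M(G)$.

For $\mu\in L^2(G)$ the operator $T_\phi:L^1(G)\to L^\infty(G)$ has the kernel
$$\Phi(s,t)=\int_G\phi(szt)\mu(z)\,dz=\int_G\phi(sz)\mu(zt^{-1})\,dz.$$
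If $a,b$ are continuous maps from $G$ to a Hilbert space, then the operator with kernel $\la b(t),a(s)\ra$ factors through a Hilbert space and has $2$-summing norm at most $K_0\sup\|a\|\sup\|b\|$. Therefore
\begin{equation}\label{eq-pL2}
p(\mu)\le K_0\|\mu\|_2.
\end{equation}
This bound can be improved for a single matrix coefficient with small $L^1$-norm.

\begin{lem}\label{lem-coeff}
Let $\pi\in\widehat G$, let $\xi$ be a unit vector and put $\nu(x)=\sqrt{d_\pi}\,\la\pi(x)\xi,\xi\ra$, so that $\|\nu\|_2=1$. For every integer $K\ge2$,
$$p(\nu)\le\sqrt K\,\|\nu\|_1+\frac{1+K_0}{\sqrt{\log K}}.$$
\end{lem}
\begin{proof}
Let $\|\phi\|_\infty\le1$. The kernel of $T_\phi$ satisfies $|\Phi|\le\|\nu\|_1$ and
$$\Phi(s,t)=\la F\pi(t^{-1})\xi,\pi(s)\xi\ra,\qquad F=\sqrt{d_\pi}\int_G\phi(x)\pi(x)\,dx.$$
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $F$, followed by zeros. Schur orthogonality and Bessel's inequality give $\sum\sigma_k^2\le1$. Since $\sum_{k\le K}1/k>\log K$, there is $k\le K$ with $k\sigma_k^2\le1/\log K$.

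Write $F=F'+F''$ with $\operatorname{rank}F'<k$ and $\|F''\|=\sigma_k$, and let $T_\phi=T'+T''$ be the corresponding decomposition. Then $\pi_2(T'')\le K_0\sigma_k$. The operator $T'$ has rank less than $k$, and its kernel is bounded by $\|\nu\|_1+\sigma_k$. Hence $\pi_2(T')\le\sqrt k\,(\|\nu\|_1+\sigma_k)$. Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $G$ is abelian, every measure is central and \cite[Theorem 4.4]{LY} applies. Otherwise take an irreducible representation $\pi$ of dimension greater than one, with highest weight $\Lambda$ and unit highest weight vector $\xi$. Put $f(x)=\la\pi(x)\xi,\xi\ra$. The vector $\xi^{\otimes n}$ generates the irreducible representation of highest weight $n\Lambda$, and its coefficient is $f^n$. By Weyl's formula, the dimension $d_n$ of this representation is a non-constant polynomial in $n$. The functions $\nu_n=\sqrt{d_{2n}}\,f^{2n}$ are orthonormal, and
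$$\|\nu_n\|_1=\sqrt{d_{2n}}\,\|f^n\|_2^2=\sqrt{d_{2n}}/d_n\longrightarrow0.$$
By Lemma \ref{lem-coeff}, $p(\nu_n)\to0$ as well.

Choose $n_1<n_2<\cdots$ with $\|\nu_{n_j}\|_1+p(\nu_{n_j})\le2^{-j}$, and put $\mu_0=\sum_j\nu_{n_j}\in L^1(G)$. Then $p(\mu_0)<\infty$. Also $\mu_0\notin L^2(G)$, because $\int\mu_0\overline{\nu_{n_j}}=1$ for every $j$. As $\widehat G$ is countable, there are scalars $\varepsilon_\sigma$ with $\sum_{\sigma\in\widehat G}d_\sigma^2|\varepsilon_\sigma|^2<\infty$ such that every $\widehat{\mu_0}(\sigma)+\varepsilon_\sigma I$ is invertible. Let $h\in L^2(G)$ have the Fourier coefficients $\varepsilon_\sigma I$. Then $\mu=(\mu_0+h)/\|\mu_0+h\|_1$ has invertible Fourier coefficients, so it is a deformation measure \cite[Lemma 4.1]{LY}. It is not in $L^2(G)$, and $p(\mu)<\infty$ by \eqref{eq-pL2}. Theorem \ref{thm-Tonge} shows that $L^1_\mu(G)$ is representable.
\end{proof}

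\section{Representability of the deformed Fourier algebras}

\subsection{The general case and the growth rate}

The following proof adapts arguments on the Arens regularity of $A(G)$ from \cite{LW, Fo}. We use that $A(G)$, being the predual of a von Neumann algebra, is weakly sequentially complete. We also use spectral synthesis at a point \cite{Ey}: an element of $A(G)$ vanishing at $e$ is a norm limit of elements vanishing near $e$.

\begin{prop}\label{prop-discrete}
If $w\ne0$ and $A_w(G)$ is representable, then $G$ is discrete.
\end{prop}
\begin{proof}
After a translation and a scaling we have $w(e)=1$. Suppose that $G$ is not discrete. We construct compact neighborhoods $V_1\supseteq V_2\supseteq\cdots$ of $e$, with $V_k$ of Haar measure less than $1/k$, and $u_k\in A(G)$ supported in $V_k$, such that $\|u_k\|=u_k(e)=1$ and
\begin{equation}\label{eq-absorb}
\|u_jwu_k-u_k\|\le1/k,\qquad j<k.
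\end{equation}
Every neighborhood of $e$ supports a positive definite element of $A(G)$ of norm one, so we can choose $V_1$ and $u_1$. Fix $v\in A(G)$ equal to $1$ on $V_1$. At step $k$, the functions $f_j=u_jwv-v$, $j<k$, vanish at $e$. Choose $f_j'$ vanishing near $e$ with $\|f_j-f_j'\|\le1/k$, take $V_k$ so small that all the $f_j'$ vanish on it, and choose $u_k$. Then $u_jwu_k-u_k=(f_j-f_j')u_k$, which gives \eqref{eq-absorb}.

Let $T\in VN(G)$, and suppose that $\la T,u_k\ra$ tends to $a$ along one subsequence and to $b$ along another. By \eqref{eq-absorb} and commutativity, the two iterated limits of $\la T,u_jwu_k\ra$ along these subsequences are $a$ and $b$. So $a=b$ by Lemma \ref{lem-nec}(2). Thus $(u_k)$ is weakly Cauchy and has a weak limit $u\in A(G)$. The continuous function $u$ satisfies $u(e)=1$ and vanishes outside the null set $\bigcap V_k$, which is impossible.
\end{proof}

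Theorem A(2) follows from Proposition \ref{prop-discrete} and the next statement. It is \cite[Theorem 5.4]{LY} with an explicit constant and for all admissible $w$.

\begin{prop}\label{prop-l2}
If $G$ is discrete and $w$ is admissible, then
$$\tfrac1{\sqrt2}\|w\|_2\le\kappa(A_w(G))\le\|w\|_2.$$
Every $w\in\ell^2(G)$ is admissible.
\end{prop}
\begin{proof}
We have $\ell^2(G)\subseteq A(G)$. The upper bound is the first part of the proof of \cite[Theorem 5.4]{LY}, which uses only that $w\in\ell^2(G)$. For the lower bound let $F\subseteq G$ be finite and let $z_g$, $g\in F$, be independent and uniform on the unit circle. The row $(z_g\delta_g)_{g\in F}$ and the column $(\delta_g)_{g\in F}$ over $A(G)$ have norm at most one, because the Fourier coefficients of $T\in VN(G)$ form both a row and a column of its matrix on $\ell^2(G)$. Their deformed product has norm $\tau(|Y|)$, where $Y=\sum_{g\in F}z_gw(g)\lambda_g^{-1}$. Since $\tau(|Y|^2)=\|w1_F\|_2^2$ and $\E\,\tau(|Y|^4)\le2\|w1_F\|_2^4$, the claim follows from \eqref{eq-Holder}.
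\end{proof}

\begin{cor}\label{cor-growth}
Let $G$ be any infinite finitely generated group and let $\alpha,t>0$. Put $B(n)=\{g:|g|\le n\}$, $\lambda=\lim|B(n)|^{1/n}$ and $w_t(g)=e^{-t|g|}$.
\begin{enumerate}
\item $A_{W_\alpha}(G)$ is completely representable if and only if $G$ has polynomial growth of order less than $2\alpha$.
\item $A_{w_t}(G)$ is completely representable if and only if $t>\frac{\log\lambda}2$.
\end{enumerate}
\end{cor}
\begin{proof}
If $W_\alpha\in\ell^2(G)$, then $|B(n)|\le\|W_\alpha\|_2^2(1+n)^{2\alpha}$, so $G$ has polynomial growth. If the order of growth is $k_0$, then $W_\alpha\in\ell^2(G)$ exactly when $2\alpha>k_0$ \cite[Proposition 5.7]{LY}. For (2), the cardinalities $c_n$ of the spheres are submultiplicative and $c_n^{1/n}\to\lambda$. Fekete's lemma gives $c_n\ge\lambda^n$, so $\sum c_ne^{-2tn}$ converges exactly when $e^{2t}>\lambda$.
\end{proof}

\subsection{Fourth moments of coefficients}

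From now on $G$ is discrete. Fourth moments enter through the following criterion.

\begin{prop}\label{prop-crit}
Suppose that $\sum_g|w(g)|^2|u(g)|^4\le C^2\|u\|^4_{A(G)}$ for all $u\in A(G)$. Then $A_w(G)$ is representable.
\end{prop}
\begin{proof}
We have $\|w\|_\infty\le C$, and $\|uwv\|_2\le C\|u\|\|v\|$ by the Cauchy--Schwarz inequality. In particular $w$ is admissible. Let $T\sim\sum t_g\lambda_g$ be in the unit ball of $VN(G)$, so that $\sum|t_g|^2\le1$. Choose a function $a$ with $a(g)^2=t_gw(g)$. Then
$$\|au\|_2^2=\sum_g|t_g||w(g)||u(g)|^2\le C\|u\|^2,\qquad\la T,uwv\ra=\sum_g(au)(g)\,(av)(g).$$
Define operators on $\mathbb C\oplus\ell^2(G)\oplus\mathbb C$ by
$$\theta_T(u)=\begin{bmatrix}0&(au)^t&\la T,u\ra\\0&M_{wu}&au\\0&0&0\end{bmatrix},$$
where $au$ is a column, $(au)^t$ is its transpose and $M_{wu}$ is the multiplication operator. Matrix multiplication gives $\theta_T(u)\theta_T(v)=\theta_T(uwv)$. Moreover $|\la T,u\ra|\le\|\theta_T(u)\|\le(1+\sqrt C)^2\|u\|$. Hence $\bigoplus_T\theta_T$ is an isomorphism onto an operator algebra.
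\end{proof}

Our estimates of fourth moments rest on a Ramsey property of medians.

\begin{lem}\label{lem-Ramsey}
For every $D\ge1$ there is $N$ with the following property. If $z,z',x_1,\dots,x_N$ are vertices, not necessarily distinct, of a CAT(0) cube complex of dimension at most $D$, then there are $i<j<k<l$ such that $m(z,x_j,x_k)$ and $m(z',x_j,x_k)$ both lie in $[x_i,x_l]$.
\end{lem}
\begin{proof}
For each ordered pair $x,y$ of the given vertices, fix a partition of $\Hs(x,y)$ into chains numbered $1,\dots,D$. Suppose that no quadruple works. Then for all $i<j<k<l$ there is a half-space $h_{ijkl}$ which contains $x_i$ and $x_l$ and is disjoint from one of the five sets
$$\{x_j,x_k\},\quad\{z,x_j\},\quad\{z,x_k\},\quad\{z',x_j\},\quad\{z',x_k\}.$$
Color the quadruple by one such case and by the numbers of two chains containing $h_{ijkl}$. In the first case we use its chains in $\Hs(x_j,x_i)$ and $\Hs(x_k,x_l)$. In the next two we use its chains in $\Hs(z,x_i)$ and $\Hs(z,x_l)$, and in the last two we do the same with $z'$. If $N$ is large enough in terms of $D$, Ramsey's theorem gives $2D+6$ indices all of whose quadruples have the same color. We relabel them $1,\dots,2D+6$.

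Consider the first case. For $l'>l$, the half-spaces $h_{ijkl}$ and $h_{ijll'}$ are in one chain, and only the former contains $x_l$. Hence $h_{ijll'}\subseteq h_{ijkl}$, and so $x_{l'}\in h_{ijkl}$. In the same way $x_{i'}\in h_{i'ikl}\subseteq h_{ijkl}$ for $i'<i$. For $j<k'<k$ we get $h_{ijkl}\subseteq h_{ijk'k}$, so $x_{k'}\notin h_{ijkl}$. Therefore $h_{j-1,j,k,k+1}$ misses $x_a$ exactly when $j\le a\le k$. Take $k=j+D$ and $2\le j\le D+2$. These $D+1$ half-spaces contain $x_1$, they miss $x_{D+2}$, and none contains another. So they cross pairwise, a contradiction.

In the remaining cases we may assume that the base point involved is $z$. For even $a<b<c$, let $h_{abc}$ be $h_{a,b,b+1,c}$ in the second case and $h_{a,b-1,b,c}$ in the third. It contains $x_a,x_c$ and misses $z,x_b$. As before, $h_{acc'}\subseteq h_{abc}$ for even $c'>c$, and $h_{a'ac}\subseteq h_{abc}$ for even $a'<a$. So $x_b$ is the only point of even index missed by $h_{b-2,b,b+2}$. For $b=4,6,\dots,2D+4$, these half-spaces contain $x_2$, they miss $z$, and none contains another. Again $D+1$ half-spaces cross pairwise.
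\end{proof}

A {\it median system} for $G$ consists of a $G$-set $X$, an equivariant map $m:G^3\to X$, an equivariant family of subsets $I(x,y)\subseteq X$ for $x,y\in G$, and an integer $N$, subject to the following condition. For all $z,z',x_1,\dots,x_N\in G$ there are $i<j<k<l$ with
$$m(z,x_j,x_k),\ m(z',x_j,x_k)\in I(x_i,x_l).$$
For a finite set $E\subseteq G$ we put
$$M(E)=\sup_{p\in X,\ x,y\in G}\#\{g\in E:gp\in I(x,y)\}.$$

\begin{prop}\label{prop-fourth}
Given a median system and a finite symmetric set $E\subseteq G$,
$$\sum_{g\in E}|u(g)|^4\le\binom N4M(E)\,\|u\|^4_{A(G)},\qquad u\in A(G).$$
\end{prop}
\begin{proof}
An element of $A(G)$ of norm one is a coefficient of two unit vectors in $\ell^2(G)$. Passing to absolute values, we may assume that $u(g)=\sum_x\xi(x)\eta(g^{-1}x)$ with non-negative unit vectors $\xi,\eta$. Let $Q_g$ be the set of $(x_1,x_2,x_3,x_4)\in G^4$ such that $m(e,x_2,x_3)$ and $m(g,x_2,x_3)$ lie in $I(x_1,x_4)$.

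If $u(g)>0$, sample $N$ independent points from the distribution $\xi(x)\eta(g^{-1}x)/u(g)$. Some subsequence of length four always belongs to $Q_g$. Hence $Q_g$ has probability at least $\binom N4^{-1}$. By the Cauchy--Schwarz inequality,
$$\binom N4^{-1}u(g)^4\le\sum_{Q_g}\prod_{i=1}^4\xi(x_i)\eta(g^{-1}x_i)\le\sqrt{P_gP'_g},$$
where
\begin{align*}
P_g&=\sum_{Q_g}\xi(x_2)^2\xi(x_3)^2\,\eta(g^{-1}x_1)^2\eta(g^{-1}x_4)^2,\\
P'_g&=\sum_{Q_g}\xi(x_1)^2\xi(x_4)^2\,\eta(g^{-1}x_2)^2\eta(g^{-1}x_3)^2.
\end{align*}
Let $a,a',b,b'$ be independent, with $a,a'$ distributed according to $\xi^2$ and $b,b'$ according to $\eta^2$. In $P_g$ we retain only the condition on $m(e,x_2,x_3)$, and in $P_g'$ only the condition on $m(g,x_2,x_3)$. Equivariance gives
$$P_g\le\mathbb P\big(g^{-1}m(e,a,a')\in I(b,b')\big),\qquad P'_g\le\mathbb P\big(g\,m(e,b,b')\in I(a,a')\big).$$
The law of $(a,a',b,b')$ does not depend on $g$, so $\sum_{g\in E}P_g\le M(E)$ and $\sum_{g\in E}P'_g\le M(E)$. A second application of the Cauchy--Schwarz inequality finishes the proof.
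\end{proof}

\subsection{The case of hyperbolic, Artin and Coxeter groups and their flat rank}

It remains to find median systems with $M(B(n))=O((1+n)^{r(G)})$. In this subsection, bounds and implied constants are independent of $n$ and of the points $p,x,y$.

\begin{lem}\label{lem-hyp}
A hyperbolic group has a median system with $M(B(n))=O(1+n)$.
\end{lem}
\begin{proof}
Let $X=G$ with the word metric, and choose geodesics equivariantly. Let $m(z,x,x')$ be the vertex of the geodesic from $z$ to $x$ whose distance from $z$ is the integer part of the Gromov product $(x|x')_z$. It lies within bounded distance of all three sides of the triangle $z,x,x'$.

Let $N$ be given by Lemma \ref{lem-Ramsey} for $D=1$. By tree approximation \cite[Chapter 2]{GH}, a set of bounded cardinality in $G$ can be mapped to a finite metric tree with a bounded additive error in the distances. Apply this to $z,z'$, the $x_i$, and all the points $m(z,x_j,x_k)$ and $m(z',x_j,x_k)$. The image of each of the latter points is within bounded distance of the three sides of the corresponding tripod, hence of its center. By Lemma \ref{lem-Ramsey} for the tree, we obtain a median system on setting
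$$I(x,y)=\{v:d(x,v)+d(v,y)\le d(x,y)+L\}$$
with a sufficiently large constant $L$.

The set $I(x,y)$ lies in a bounded neighborhood of a geodesic $\gamma$ from $x$ to $y$. Parametrize $\gamma$ so that $\gamma(0)$ is closest to $e$. By hyperbolicity, $|\gamma(t)|=|\gamma(0)|+|t|+O(1)$. If $|g|\le n$, then $|gp|$ differs from $|p|$ by at most $n$. This leaves $O(1+n)$ possibilities for $gp\in I(x,y)$, and hence for $g$.
\end{proof}

Now let a finitely generated group $G$ act on a CAT(0) cube complex of dimension at most $D$, with vertex set $X$ and base vertex $o$. By Lemma \ref{lem-Ramsey}, the medians $m(zo,xo,x'o)$ and the intervals $[xo,yo]$ form a median system. For Coxeter groups the dimension can exceed the flat rank, so we need a count which takes the action into account. Two chains of half-spaces are said to cross if each member of one crosses each member of the other.

\begin{lem}\label{lem-count}
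Suppose that the valences of the vertices and the orders of their stabilizers are bounded. Suppose also that there are integers $K,r\ge1$ with the following property.
\begin{itemize}
\item[$(*)$] If $\Ch_1,\dots,\Ch_s$ are pairwise crossing chains of $K$ half-spaces each, then there are $J\subseteq\{1,\dots,s\}$ with $|J|\le r$ and $h_i\in\Ch_i$, $1\le i\le s$, such that every $g\in G$ fixing each member of $\bigcup_{j\in J}\Ch_j$ fixes $h_1,\dots,h_s$.
\end{itemize}
Then $M(B(n))=O((1+n)^r)$.
\end{lem}
\begin{proof}
Fix $p,x,y\in X$ and put $\Hs=\Hs(x,y)$. We count the $g\in B(n)$ with $v=gp\in[x,y]$.

Let $L_1$ be the set of maximal elements of $\Hs(x,v)$, let $L_2$ be the set of maximal elements of $\Hs(x,v)\setminus L_1$, and so on. These layers are antichains. Removing $L_1,\dots,L_K$ leaves a down-set $\Hs(x,v')$ with $d(v,v')\le DK$. The vertex $q=g^{-1}v'$ is within distance $DK$ of $p$, so it has boundedly many possible values. It therefore suffices to count the $g$ with a given $q$.

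The poset $V=\Hs(q,p)$ is now fixed. It has at most $DK$ elements, and $g$ maps its $k$-th layer onto $L_k$ for $k\le K$. Let $V_1,\dots,V_s$ be those connected components of the Hasse diagram of $V$ which meet the $K$-th layer; possibly $s=0$. Each $V_i$ contains a chain $\Ch_i$ of $K$ elements. Members of different components are incomparable, so these chains cross pairwise. Let $J$ and $h_i$ be given by $(*)$. We make two observations.

(a) {\it For $h\in V_i$, the value $gh$ determines $g|_{V_i}$ up to boundedly many possibilities.} Indeed, $gV$ is a difference of two down-sets of $\Hs$, so it is order convex. Hence $g$ maps edges of the Hasse diagram of $V$ to edges of the Hasse diagram of $\Hs$. The latter has valence at most $2D$, since the upper covers of an element form an antichain, as do its lower covers. As $V_i$ is connected, there are at most $(2D)^{DK}$ possibilities.

(b) {\it For $h\in V$, there are $O(1+n)$ possibilities for $gh$.} To see this, put $\ell(k)=d(o,k)-d(o,k^c)$ for a half-space $k$. Suppose that $k'\supsetneq k$. Then $d(o,k')\le d(o,k)$ and $d(o,k^c)\le d(o,(k')^c)$. If $o\notin k$, the first inequality is strict, because the last edge of a shortest path from $o$ to $k$ crosses only the wall of $k$. If $o\in k$, the second is strict for the same reason. Thus $\ell$ is strictly increasing on $\Hs$, and each of its level sets in $\Hs$ has at most $D$ elements. Since $|\ell(gh)-\ell(h)|\le2d(o,go)=O(n)$, the claim follows.

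By (a) and (b), there are $O((1+n)^r)$ possibilities for the restriction of $g$ to $\bigcup_{j\in J}V_j$. By $(*)$ this restriction determines $gh_1,\dots,gh_s$. By (a) it then determines $L_K\subseteq\bigcup_igV_i$ up to boundedly many possibilities. The down-set generated by $L_K$ is $\Hs(x,v)\setminus(L_1\cup\dots\cup L_{K-1})$, which corresponds to a vertex within distance $DK$ of $v$. So boundedly many possibilities remain for $v=gp$, and hence for $g$.
\end{proof}

Let $G$ be a Coxeter group with a finite Coxeter generating set $S$. It acts properly on the finite dimensional CAT(0) cube complex of Niblo and Reeves \cite{NR}. The valences of this complex are bounded \cite[Section 1.2]{Cap}. The orders of the vertex stabilizers are bounded too, since $G$ has finitely many conjugacy classes of finite subgroups.

The half-spaces correspond equivariantly to the roots $\alpha\in\mathbb R^S$, and to the half-spaces of the Davis complex, with nesting and crossing preserved. We write $\rho_\alpha$ for the reflection associated with $\alpha$. The reflections of two properly nested half-spaces generate an infinite dihedral group. We use the following part of the grid lemma.

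\begin{thm}[Caprace--Przytycki {\cite[Lemma 2.8]{CM}}]\label{thm-grid}
There is an even integer $K$, depending only on $(G,S)$, such that any two crossing chains of $K$ half-spaces satisfy one of the following.
\begin{enumerate}
\item The reflections of the two chains together generate a Euclidean triangle group.
\item The two middle reflections of either chain commute with the reflections of the other chain.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem-Cox}
The action of an infinite Coxeter group $G$ on its Niblo--Reeves complex satisfies $(*)$ with this $K$ and with $r=r(G)$.
\end{lem}
\begin{proof}
Let $\alpha_i,\beta_i$ be the two middle roots of $\Ch_i$. Put $t_i=\rho_{\alpha_i}\rho_{\beta_i}$ and $P_i=\operatorname{span}\{\alpha_i,\beta_i\}$. Euclidean triangle groups are virtually abelian. So by Theorem \ref{thm-grid} there is $a\ge1$ such that $t_1^a,\dots,t_s^a$ commute. Let $(t_j^a)_{j\in J}$ be a maximal $\z$-independent subfamily. Then $|J|\le r(G)$, and each $t_i$ has a non-zero power in the group $\Gamma$ generated by the $t_j$, $j\in J$.

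Extend the Tits form $B$ to a non-degenerate symmetric form on $Y=\mathbb R^S\oplus(\mathbb R^S)^*$ by
$$B((y,f),(y',f'))=B(y,y')+f(y')+f'(y).$$
The formula $\rho_\alpha y=y-2B(y,\alpha)\alpha$ extends the geometric representation of $G$ to $Y$. Indeed, two simple roots whose reflections generate a finite group span a positive definite plane, so $Y$ splits as this plane plus its orthogonal complement, and the defining relations hold.

We claim that $(t_i^k-1)Y=P_i$ for every $k\ne0$. In the infinite dihedral group generated by $\rho_{\alpha_i}$ and $\rho_{\beta_i}$ we have $t_i^k=\rho_\gamma\rho_{\beta_i}$ for a root $\gamma\in P_i$ different from $\pm\beta_i$. Thus $\beta_i,\gamma$ is a basis of $P_i$, and
$$(t_i^k-1)y=-2B(y,\beta_i)\beta_i-2B(y,\rho_{\beta_i}\gamma)\gamma.$$
The two functionals of $y$ on the right are linearly independent because $B$ is non-degenerate. This proves the claim.

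The identity $gg'-1=(g-1)g'+(g'-1)$ now shows that $(g-1)Y\subseteq\sum_{j\in J}P_j$ for all $g\in\Gamma$. Applying this to a non-zero power of $t_i$, we get $P_i\subseteq\sum_{j\in J}P_j$. Hence an element of $G$ which fixes $\alpha_j$ and $\beta_j$ for all $j\in J$ fixes every $\alpha_i$. We take $h_i$ to be the half-space of $\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Proposition \ref{prop-fourth}, the inequality follows once we have a median system with $M(B(n))=O((1+n)^{r(G)})$. An infinite hyperbolic group has $r(G)=1$, and Lemma \ref{lem-hyp} applies. For Coxeter groups we use Lemmas \ref{lem-count} and \ref{lem-Cox}. A right-angled Artin group acts freely and cocompactly on the universal cover of its Salvetti complex, which is a CAT(0) cube complex of dimension $r(G)$. Here $(*)$ holds with $K=1$ and $J=\{1,\dots,s\}$, since $s\le r(G)$.

For the sharpness, let $H\cong\z^{r(G)}$ be a subgroup. The positive definite functions associated with F\o lner sets of $H$ have norm one in $A(G)$ and converge pointwise to $1_H$. Moreover $|H\cap B(n)|\ge c(1+n)^{r(G)}$ for some $c>0$.
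\end{proof}

\begin{proof}[Proof of Theorem C]
Put $r=r(G)$, which is at least one. Suppose that the series converges. Then $\omega(n)\to0$, and for $\|u\|_{A(G)}\le1$ Theorem D gives
\begin{align*}
\sum_gw(g)^2|u(g)|^4&=\sum_{n\ge0}\big(\omega(n)^2-\omega(n+1)^2\big)\sum_{|g|\le n}|u(g)|^4\\
&\le C\sum_{n\ge0}\omega(n)^2\big((n+1)^r-n^r\big)<\infty.
\end{align*}
By Proposition \ref{prop-crit}, $A_w(G)$ is representable.

Conversely, suppose that $A_w(G)$ is representable, and let $H\cong\z^r$ be a subgroup. Extension by zero embeds $A(H)$ isometrically in $A(G)$, and restriction maps $A(G)$ into $A(H)$. So $A_{w|_H}(H)$ is a closed subalgebra of $A_w(G)$, and it is representable. If $(e_k)$ is a bounded approximate identity of $A(H)\cong L^1(\mathbb T^r)$, then the functions $e_kwe_k$ are bounded in $A(H)$ and converge pointwise to $w|_H$. Hence $w|_H=\widehat\mu$ for some $\mu\in M(\mathbb T^r)$, and $A_{w|_H}(H)\cong L^1_\mu(\mathbb T^r)$.

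The measure $\mu$ is central and $\widehat\mu$ has no zeros. So \cite[Theorem 4.4]{LY}, in the Banach algebra category, gives $w|_H\in\ell^2(H)$. There is an integer $L\ge1$ with $|h|\le L\|h\|_1$ for $h\in H\cong\z^r$. Therefore $\sum_nn^{r-1}\omega(Ln)^2<\infty$. Since $\omega$ is non-increasing, $\sum_nn^{r-1}\omega(n)^2<\infty$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item For the groups in Theorem C, the algebra $A_{w_t}(G)$ is representable for every $t>0$. By Corollary \ref{cor-growth} it is completely representable only for $t>\frac{\log\lambda}2$. In this family the operator space structure is thus indispensable for detecting the exponential growth rate.
\item Theorem A settles complete representability for all groups and all deformations. In the Banach algebra category we do not have a criterion covering every measure on a compact group or every function on a discrete group. For instance, the critical exponent for $A_{W_\alpha}(G)$ on general nilpotent groups is not determined here.
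\end{enumerate}
\end{rem}

\end{document}
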